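# Joint Normality of High Dimensional Regression M-Estimates: Sharp Fixed Design Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the joint law of $k$ coordinates of a regression M-estimate when the design is fixed and the number of covariates $p$ may be proportional to the sample size $n$. Lei, Bickel and El Karoui proved that a single coordinate is asymptotically normal, with total variation error $n^{-1/8}$ up to logarithms. We remove one of their assumptions and obtain the bound $k/\sqrt n$, up to logarithms, for every block of $k$ coordinates. It follows from an inequality that holds for every full-rank design and depends on the design only through an observable leverage. When the columns under study are a realization of independent entries and the model is smooth, normality extends to $k=o(n^{2/3})$, and to $k=o(n^{3/4})$ under symmetry. Matching lower bounds show that these rates and ranges are optimal.

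## 1 Introduction

Consider the linear model $y=X\beta^*+\epsilon$, with design matrix $X\in\mathbb R^{n\times p}$ and independent errors. The M-estimator for a convex loss $\rho$ is
$$\hat\beta=\arg\min_{\beta\in\mathbb R^p}\sum_{i=1}^n\rho(y_i-x_i^T\beta).$$
Its normal approximation is classical when $p$ grows slowly with $n$ (Huber, 1973; Portnoy, 1985; Mammen, 1989). When $p/n\to\kappa\in(0,1)$, the estimator is inconsistent in Euclidean norm and the classical expansions fail.

Lei, Bickel and El Karoui (2018), henceforth LBE, treated this regime with $X$ fixed. Under five assumptions A1–A5, their Theorem 3.1 shows that each coordinate of $\hat\beta$ is asymptotically normal in total variation. Their proof gives the rate $n^{-1/8}\mathrm{polyLog}(n)$. The whole vector need not be normal, even for least squares.

This leaves three questions. What is the true rate? How many coordinates are jointly normal? Can the design condition be checked without knowing the error distribution?

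### 1.1 Our Contributions

For a set $J$ of $k$ coordinates, let $d_J$ be the total variation distance between the law of $\hat\beta_J$, with $X$ held fixed, and the normal law with the same mean and covariance.

**Theorem** (informal version of Corollary 3.2 and Theorems 3.3 and 5.1). *Under regularity conditions on the loss and the errors, the following bounds hold. Each is attained, apart from the logarithms in the first.*

| Setting | Order of $d_J$ | Critical $k$ |
|---|---|---|
| Assumptions of LBE, without A4 | $\mathrm{polyLog}(n)\,k/\sqrt n$ | $n^{1/2}$ |
| Tested columns drawn with independent entries, other columns arbitrary | $k^{3/2}/n+\sqrt{k/n}$ | $n^{2/3}$ |
| As in row 2, entries with zero third moments | $k^{3/2}/n$ | $n^{2/3}$ |
| As in row 2, even loss and symmetric errors | $k^2/n^{3/2}+k/n$ | $n^{3/4}$ |

For one coordinate, $n^{-1/8}$ thus becomes $n^{-1/2}$, and $n^{-1}$ in the last two settings.

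We also prove that $\mathrm{Cov}(\hat\beta)$ is comparable to $(X^TX)^{-1}$ for every design, which is why A4 can be dropped. The remaining design assumptions can be replaced by a single quantity computed from the observed residuals (Theorem 3.1).

### 1.2 Outline of Paper

Section 2 discusses related work and Section 3 states the results. Section 4 presents the main lemmas. Section 5 gives the lower bounds. Complete proofs are in Appendices A–C, and Appendix D lists the standard results that we use.

## 2 More Details on Background

### 2.1 Random versus fixed design

Most distributional results in the proportional regime average over the design (El Karoui et al., 2013; Donoho and Montanari, 2016; Bellec, Shen and Zhang, 2022). Recently, Louart (2026) bounded the Wasserstein distance to normality for one linear functional of a quadratically penalized estimator. His main theorem has rate $n^{-1/2}$ up to logarithms. It uses the randomness of the design and assumes a variance lower bound. The multivariate bounds of Shao and Zhang (2022) require $p$ to be small compared with $n$.

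A random design appears below only as a way of generating a fixed matrix. The distance $d_J$ is always computed conditionally on $X$. This matters: for least squares with a Gaussian design, averaging over $X$ erases the skewness that causes the threshold $n^{2/3}$.

### 2.2 Sources of the method

LBE combine Chatterjee's (2009) second-order Poincaré inequality with the leave-one-predictor-out method of El Karoui et al. (2013). We use Chatterjee's Stein kernel, the derivative formulas of LBE, and the same leave-out idea.

Stein discrepancy is studied by Ledoux, Nourdin and Peccati (2015). The iterated kernels are those of Nourdin and Peccati (2010); see also Fathi (2021). De and Kunisky (2026) use Gaussian integration by parts to obtain total variation bounds in growing dimension for random tensors. Our tensor norm estimates are in the spirit of Mingo and Speicher (2012).

Klartag and Sodin (2012) discovered that generic weights improve the Berry–Esseen rate of a sum to $1/n$. Reeves (2017) studies multivariate Gaussian projections. In our problem the weights depend nonlinearly on the errors, and the design need not be rotation invariant.

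## 3 Main Results

### 3.1 Notation and Assumptions

Throughout, $X$ has full column rank. By equivariance we take $\beta^*=0$. Put $\psi=\rho'$ and
$$R=y-X\hat\beta,\qquad D=\mathrm{diag}(\psi'(R_i)),\qquad M=X(X^TDX)^{-1}X^T,\qquad G=I-MD.$$
The matrix $X_S$ consists of the columns in $S$, the matrix $X_{[S]}$ consists of the others, and $H_{[S]}$ is the orthogonal projection onto the span of $X_{[S]}$.

We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_{\rm row}$ for the largest Euclidean norm of a row. The $\ell^q$ norm is $\|\cdot\|_q$, and $\circ$ is the entrywise product.

For a number $K\ge2$, the basic assumptions are:

- **A1.** $\psi\in C^2$, $\psi(0)=0$, $K^{-1}\le\psi'\le K$ and $|\psi''|\le K$.
- **A2.** $\epsilon_i=u_i(W_i)$, where $W\sim N(0,I_n)$, $u_i\in C^2$, $|u_i(0)|,|u_i'|,|u_i''|\le K$ and $\mathrm{Var}(\epsilon_i)\ge K^{-1}$.

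With $K=\mathrm{polyLog}(n)$ these are the first two assumptions of LBE. The bound on $u_i(0)$ is implicit there, in the estimates of the moments of $\epsilon_i$.

To recall their design assumptions, let $J_n$ be the set of coordinates of interest. Compute $R_{[j]},D_{[j]},G_{[j]}$ from the regression on $X_{[j]}$, and put
$$h_{j,0}=\psi(R_{[j]}),\qquad h_{j,i}=G_{[j]}^Te_i,\qquad \Delta_C=\max_{j\in J_n,\ 0\le i\le n}\frac{|h_{j,i}^TX_j|}{|h_{j,i}|}.$$

- **A3.** The extreme eigenvalues $\lambda_\pm$ of $X^TX/n$ satisfy $\lambda_+,\lambda_-^{-1}\le\mathrm{polyLog}(n)$.
- **A4.** $X_j^T\mathrm{Cov}(h_{j,0})X_j\ge\mathrm{tr}\,\mathrm{Cov}(h_{j,0})/\mathrm{polyLog}(n)$ for $j\in J_n$.
- **A5.** $\mathbb E\Delta_C^8\le\mathrm{polyLog}(n)$.

Two further conditions are used only where stated:

- **A6.** $\rho$ is even and each $\epsilon_i$ is symmetric.
- **A7.** $\psi$ and the $u_i$ have continuous derivatives of orders $1,\dots,12$, bounded by $K$.

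The letters $C,c$ denote positive constants that may change from line to line. In Theorem 3.1 and Appendix A, $C$ is at most a fixed power of $K$. Elsewhere $K$ is fixed.

### 3.2 Main result

For a contrast matrix $B\in\mathbb R^{p\times k}$ of rank $k$, let
$$d(B)=d_{\rm TV}\Big(\mathcal L(B^T\hat\beta),\ N\big(B^T\mathbb E\hat\beta,\ B^T\mathrm{Cov}(\hat\beta)B\big)\Big).$$
Define the *weighted leverage*
$$\ell=\big\|X(X^TDX)^{-1}B\,\{B^T(X^TX)^{-1}B\}^{-1/2}\big\|_{\rm row}^2 .$$
It depends only on the design and the observed residuals.

**Theorem 3.1.** *Assume A1 and A2. For all $k\le p\le n$, every full-rank $X$ and every $B$:*

1. $C^{-1}(X^TX)^{-1}\preceq\mathrm{Cov}(\hat\beta)\preceq C(X^TX)^{-1}$.
2. $d(B)\le C\sqrt{k\,\mathbb E\ell}$.
3. *For $0<\delta<1$, with probability at least $1-\delta$ the observed leverage satisfies $d(B)\le C\sqrt{k\,\ell\log(e/\delta)}$.*

**Corollary 3.2.** *Assume A1 and A2 with $K=\mathrm{polyLog}(n)$, together with A3 and A5. Then*
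$$\max_{J\subset J_n,\ |J|\le k}d_J\le\frac{k\,\mathrm{polyLog}(n)}{\sqrt n}.$$

The case $k=1$ contains the main theorem of LBE.

### 3.3 Examples

#### 3.3.1 Random design with independent entries

Let $p\le(1-1/K)n$. Suppose that the entries $X_{ij}$, $j\in J_n$, are independent, centered and $K$-sub-gaussian, with variances at least $1/K$. The other columns are arbitrary and deterministic; they may contain an intercept or an ANOVA block. All statements are made on the event that $X$ has full column rank. Set
$$\varrho_{n,k}=\begin{cases}k^{3/2}/n+\sqrt{k/n}&\text{(a) in general},\\ k^{3/2}/n&\text{(b) if }\mathbb EX_{ij}^3=0\text{ for all }i\text{ and }j\in J_n,\\ k^2/n^{3/2}+k/n&\text{(c) under A6}.\end{cases}$$

**Theorem 3.3.** *Assume A1, A2 and A7. For every $r\ge2$ and $J\subset J_n$,*
$$(\mathbb E_X\,d_J^{\,r})^{1/r}\le C_r\,\varrho_{n,|J|}.\tag{1}$$
*Moreover, for each $\delta>0$, outside an event of probability $C_{r,\delta}n^{-r}$,*
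$$d_J\le n^\delta\varrho_{n,|J|}\quad\text{simultaneously for all }J\subset J_n .\tag{2}$$
*If all entries of $X$ are i.i.d. and $p\ge n/K$, then (1) holds in case (a) with $r=2$ under A1 and A2 alone.*

#### 3.3.2 Dependent Gaussian design

Suppose that the rows are i.i.d. $N(0,\Sigma)$ with $\Sigma$ invertible. By a change of parameters and rotation invariance, $d(B)$ has the same law as $d_{\{1,\dots,k\}}$ for a standard Gaussian design. Hence (1), in cases (b) and (c), holds for every fixed $B$ with no eigenvalue condition on $\Sigma$.

#### 3.3.3 A counterexample

One would like to replace $D$ by $I$ in the definition of $\ell$, which for $k=1$ gives Huber's least-squares condition. This is not possible.

**Proposition 3.4.** *There are designs, and a loss and errors satisfying A1, A2, A6 and A7 with $K$ fixed, such that the unweighted leverage of the first coordinate tends to zero but $d_{\{1\}}$ does not.*

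## 4 Proof Sketch

Let $L=\Delta-x\cdot\nabla$. For a random vector $F\in\mathbb R^k$ with all moments finite, let $\mathfrak s(F)$ be the least constant such that
$$|\mathbb EL\phi(F)|\le\mathfrak s(F)\,(\mathbb E|\nabla^2\phi(F)|^2)^{1/2}$$
for all smooth $\phi$ whose derivatives grow at most polynomially. We need the following auxiliary comparison.

**Lemma 4.1.** $d_{\rm TV}(\mathcal L(F),N(0,I_k))\le5\,\mathfrak s(F)$.

From now on $F$ is $B^T\hat\beta$, standardized to have mean zero and covariance $I_k$, and viewed as a function of $W$. Let $W'$ be an independent copy of $W$, with expectation $\mathbb E'$. Put
$$W_t=tW+\sqrt{1-t^2}\,W',\qquad Q_tY(W)=\mathbb E'Y(W_t),\qquad\mathcal DY=\int_0^1Q_t\nabla Y\,dt .$$
Then $\mathrm{Cov}(Y,Y')=\mathbb E\langle\mathcal DY,\nabla Y'\rangle$. Define the kernels
$$\tau_{ab}=\langle\mathcal DF_a,\nabla F_b\rangle,\qquad\tau^{(3)}_{abc}=\langle\mathcal D\tau_{ab},\nabla F_c\rangle,\qquad\tau^{(4)}_{abcd}=\langle\mathcal D\tau^{(3)}_{abc},\nabla F_d\rangle .$$
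With $E=\tau-I$, the covariance identity gives
$$\mathbb EE=0,\qquad\mathbb EL\phi(F)=-\mathbb E\langle E,\nabla^2\phi(F)\rangle.\tag{3}$$

**Lemma 4.2.** *Under A1 and A2, $\mathfrak s(F)^2\le\mathbb E|E|^2\le Ck\,\mathbb E\ell$.*

These two lemmas prove part 2 of Theorem 3.1. They cannot go past $k=\sqrt n$, where $|E|$ ceases to be small. However, the operator norm $\|E\|$ stays small for much larger $k$. This allows us to invert $\tau$ and integrate by parts again.

Write $\|Y\|_{j,2}^2=\sum_{i=0}^j\mathbb E|\nabla^iY|^2$ and $U(w)=\mathrm{diag}(u_i'(w_i))$. Let
$$Z=X(X^TX)^{-1}B\{B^T(X^TX)^{-1}B\}^{-1/2},$$
so that $Z^TZ=I_k$ and $\ell=\|MZ\|_{\rm row}^2$. Define
$$\ell_*(w,w')=\|M(w')Z\|_{\rm row}^2+\|G(w)U(w)U(w')D(w')M(w')Z\|_{\rm row}^2,\qquad\Lambda=\int_0^1\mathbb E\,\ell_*(W,W_t)^{40}dt .$$

**Lemma 4.3.** *Assume A1 and A2. Let $m=3$, or let $m=4$ and assume also A6 and A7. Then*
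$$\mathfrak s(F)\le C\|\tau^{(m)}\|_{m-2,2}+Ck^2\sqrt\Lambda .$$

The first term can be estimated entry by entry. Thus at most four predictors have to be left out at a time, however large $k$ is.

In the setting of Theorem 3.3, let $\bar\tau$ denote the kernels built from the functions $f_a=\sqrt n\,\hat\beta_a$ in place of $F_a$. Let $\mathcal G$ be the event that $X$ has full rank and
$$\|X_J\|^2\le Cn,\qquad X_J^T(I-H_{[J]})X_J\succeq (n/C)I\qquad\text{for all }J\subset J_n,\ |J|\le n^{3/4}.$$
Write $Y\prec\eta$ if $|Y|1_{\mathcal G}$ has $L^r$ norm at most $C_r\eta$ for every finite $r$. By Hölder's inequality, such bounds can be multiplied.

**Lemma 4.4.** *Assume A1, A2 and A7, and let $a,b,c,d\in J_n$.*

1. *Always $\|\bar\tau^{(3)}_{abc}\|_{1,2}\prec n^{-1/2}$. This improves to $n^{-1}$ if the indices are not all equal, or in case (b).*
2. *Always $\|\bar\tau^{(4)}_{abcd}\|_{2,2}\prec n^{-1}$. This improves to $n^{-3/2}$ unless the indices split into two equal pairs.*

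Summing the squares of these bounds gives the three rates $\varrho_{n,k}$.

## 5 Least-Squares Estimator

Let $\rho(x)=x^2/2$. Let the errors be i.i.d. with mean zero, variance one and a fixed law satisfying A2 and A7, and write $\mu_m$ for their cumulants. Then $F=Z^T\epsilon$. With $P=ZZ^T$, the $m$-th cumulant tensor of $F$ has squared norm
$$\omega_m^2=\mu_m^2\sum_{i,l}P_{il}^m .\tag{4}$$
These cumulants determine the lower bounds.

**Theorem 5.1.** *Let $J=\{1,\dots,k\}$, $k\le p\le n/2$, and let $n$ be large.*

1. *Let $n,k$ be powers of two, and let $X$ consist of the first $p$ columns of the Sylvester–Hadamard matrix. Then A1–A5 hold. If $\mu_3\ne0$, then $d_J\asymp\min(1,k/\sqrt n)$.*
2. *For a standard Gaussian design and $\mu_3\ne0$, $\ \mathbb E_Xd_J\asymp\min(1,k^{3/2}/n)$.*
3. *Let the design have i.i.d. centered sub-gaussian entries with a fixed density and nonzero third moment. If $\mu_3\ne0$, $p\le n/3$ and $k\le\sqrt n$, then $\mathbb E_Xd_J\asymp\sqrt{k/n}$.*
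4. *For a standard Gaussian design and symmetric errors with $\mu_4\ne0$, $\ \mathbb E_Xd_J\asymp\min(1,k^2/n^{3/2}+k/n)$.*

*In parts 1, 2 and 4, $d_J\to1$ in probability whenever the second argument of the minimum tends to infinity.*

The range $k\le\sqrt n$ in part 3 is exactly where $\sqrt{k/n}$ dominates rate (a). A standardized uniform variable is an admissible error for part 4. The standardized square of a uniform variable on $[0,1]$ is admissible for the other parts.

## 6 Conclusion

Under the assumptions of LBE, the critical number of jointly normal coordinates is $\sqrt n$, up to logarithms. For smooth models and designs with independent entries it is $n^{2/3}$, and $n^{3/4}$ under symmetry. Optimality is over these classes; a particular model, such as least squares with Gaussian errors, can do better.

We have kept the strong convexity and light tails required by A1 and A2. We have not addressed the estimation of the mean and covariance of $\hat\beta$.

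## References

- Alvarez, O., Lasry, J.-M. and Lions, P.-L. (1997). Convex viscosity solutions and state constraints. *J. Math. Pures Appl.* 76.
- Avram, F. and Taqqu, M. (1987). Noncentral limit theorems and Appell polynomials. *Ann. Probab.* 15.
- Bellec, P., Shen, Y. and Zhang, C.-H. (2022). Asymptotic normality of robust M-estimators with convex penalty. *Electron. J. Stat.* 16.
- Caffarelli, L. (1992). The regularity of mappings with a convex potential. *J. Amer. Math. Soc.* 5.
- Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields* 143.
- Cordero-Erausquin, D. and Figalli, A. (2019). Regularity of monotone transport maps between unbounded domains. *Discrete Contin. Dyn. Syst.* 39.
- De, D. and Kunisky, D. (2026). Statistical-to-computational gaps in central limit theorems for high-dimensional tensors. arXiv:2611.15803.
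- de la Peña, V. and Giné, E. (1999). *Decoupling*. Springer.
- Donoho, D. and Montanari, A. (2016). High dimensional robust M-estimation: asymptotic variance via approximate message passing. *Probab. Theory Related Fields* 166.
- El Karoui, N., Bean, D., Bickel, P., Lim, C. and Yu, B. (2013). On robust regression with high-dimensional predictors. *PNAS* 110.
- Fathi, M. (2021). Higher-order Stein kernels for Gaussian approximation. *Studia Math.* 256.
- Huber, P. (1973). Robust regression: asymptotics, conjectures and Monte Carlo. *Ann. Statist.* 1.
- Klartag, B. and Sodin, S. (2012). Variations on the Berry–Esseen theorem. *Theory Probab. Appl.* 56.
- Ledoux, M., Nourdin, I. and Peccati, G. (2015). Stein's method, logarithmic Sobolev and transport inequalities. *Geom. Funct. Anal.* 25.
- Lei, L., Bickel, P. and El Karoui, N. (2018). Asymptotics for high dimensional regression M-estimates: fixed design results. *Probab. Theory Related Fields* 172. arXiv:1612.06358.
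- Louart, C. (2026). A central limit theorem for regularized M-estimators. arXiv:2608.15034.
- Lust-Piquard, F. (1986). Inégalités de Khintchine dans $C_p$. *C. R. Acad. Sci. Paris* 303.
- Mammen, E. (1989). Asymptotics with increasing dimension for robust regression with applications to the bootstrap. *Ann. Statist.* 17.
- Mingo, J. and Speicher, R. (2012). Sharp bounds for sums associated to graphs of matrices. *J. Funct. Anal.* 262.
- Nourdin, I. and Peccati, G. (2010). Cumulants on the Wiener space. *J. Funct. Anal.* 258.
- Nualart, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd ed. Springer.
- Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* 1206.
- Pollard, D. (1991). Asymptotics for least absolute deviation regression estimators. *Econometric Theory* 7.
- Portnoy, S. (1985). Asymptotic behavior of M estimators of $p$ regression parameters when $p^2/n$ is large, II. *Ann. Statist.* 13.
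- Reeves, G. (2017). Conditional central limit theorems for Gaussian projections. arXiv:1612.09252.
- Rudelson, M. and Vershynin, R. (2009). Smallest singular value of a random rectangular matrix. *Comm. Pure Appl. Math.* 62.
- Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-gaussian concentration. *Electron. Commun. Probab.* 18.
- Shao, Q.-M. and Zhang, Z.-S. (2022). Berry–Esseen bounds for multivariate nonlinear statistics with applications to M-estimators and stochastic gradient descent algorithms. *Bernoulli* 28.
- Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.* 6.

# APPENDIX

## A Proof of Theorem 3.1 and Corollary 3.2

### A-1 Gradient and Hessian

Differentiating $X^T\psi(R)=0$ gives
$$\partial(X\hat\beta)/\partial y=MD,\qquad\partial R/\partial y=G,\qquad dM=-M\,(dD)\,M .$$
Since $D^{1/2}MD^{1/2}$ is an orthogonal projection, $\|M\|,\|G\|\le K$.

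Let $z$ lie in the column space of $X$. As a function of $y$, $z^TX\hat\beta$ has gradient $g=DMz$ and Hessian $\mathcal H=G^T\mathrm{diag}(\psi''(R)\circ Mz)G$. Hence $f_z(w)=z^TX\hat\beta(u(w))$ satisfies
$$\nabla f_z=UDMz,\qquad\nabla^2f_z=\sum_{s=1}^2A_s^T\,\mathrm{diag}(c_s\circ Mz)\,A_s,\tag{A.1}$$
where $A_1=GU$, $c_1=\psi''(R)$, $A_2=I$ and $c_2=u''(w)\circ\psi'(R)$.

### A-2 Bounds for the covariance

For part 1 it suffices to show that $1/C\le\mathrm{Var}f_z\le C$ when $|z|=1$. By the formulas above, $|\nabla f_z|$, $|\nabla^2f_z|$ and $|\mathcal H|$ are at most $C$. The upper bound follows from the Poincaré inequality.

For the lower bound, $MDz=z$ gives $g^Tz=1$, so $|g|\ge1$. Put $a=\mathbb E|\nabla f_z|^2=\sum_i\mathbb E\,u_i'^2g_i^2$, and let $\mathbb E_i$ integrate over $W_i$ only. By (D2),
$$\mathbb E_i|g_i^2-\mathbb E_ig_i^2|\le C\,\mathbb E_i|u_i'g_i\mathcal H_{ii}| .$$
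Also $\mathbb Eu_i'^2\ge\mathrm{Var}(\epsilon_i)\ge1/K$. Therefore
$$\frac1K\le\sum_i\mathbb E\big[u_i'^2\,\mathbb E_ig_i^2\big]\le a+C\sum_i\mathbb E|u_i'g_i\mathcal H_{ii}|\le a+C\sqrt a ,$$
and so $a\ge1/C$.

Let $v_j$ be the variance of the degree-$j$ Hermite component of $f_z$. Then $\sum jv_j=a$ and $\sum j^2v_j=a+\mathbb E|\nabla^2f_z|^2\le C$. By Cauchy–Schwarz, $\mathrm{Var}f_z=\sum_{j\ge1}v_j\ge a^2/C$. ∎

### A-3 Proof of Lemma 4.2

Let $\Sigma=\mathrm{Cov}(Z^TX\hat\beta)$. We may take $F_a=f_{z_a}-\mathbb Ef_{z_a}$, where the $z_a$ are the columns of $Z\Sigma^{-1/2}$. Part 1 gives $\|\Sigma^{-1}\|\le C$. Thus (A.1) yields, for the $n\times k$ matrix $\nabla F$ and every $v\in\mathbb R^n$,
$$\|\nabla F\|\le C,\qquad\sum_a|\nabla^2F_a\,v|^2\le C\ell\,|v|^2 .\tag{A.2}$$
Moreover,
$$\nabla\tau_{ab}=\int_0^1\mathbb E'\big[t\,\nabla^2F_a(W_t)\nabla F_b(W)+\nabla^2F_b(W)\nabla F_a(W_t)\big]dt .\tag{A.3}$$
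Square each term, sum over the index of the Hessian using (A.2), and then sum over the other index. Since $W_t$ is standard normal, $\sum_{a,b}\mathbb E|\nabla\tau_{ab}|^2\le Ck\,\mathbb E\ell$. The Poincaré inequality and (3) finish the proof. ∎

### A-4 Stability of the leverage

Let $D,D'$ be diagonal with entries in $[1/K,K]$, and let $M,M'$ be the corresponding matrices. Then $M-M'=M(D'-D)M'$. Applying Cauchy–Schwarz along each row of $M$ gives, for any matrix $V$ with $n$ rows,
$$\|MV\|_{\rm row}\le(1+K|D-D'|)\,\|M'V\|_{\rm row}.\tag{A.4}$$
Since $R$ is $K$-Lipschitz in $y$, it follows that $\sqrt{\ell(w)}\le(1+C|w-w'|)\sqrt{\ell(w')}$.

Let $q$ be a $\delta$-quantile of $\ell$. The set $\mathcal A=\{\ell\le q\}$ has probability at least $\delta$, so (D5) gives
$$\mathbb E\ell\le q\,\mathbb E\big(1+C\,\mathrm{dist}(W,\mathcal A)\big)^2\le Cq\log(e/\delta).$$
As $\ell\ge q$ with probability at least $1-\delta$, part 3 follows from part 2. ∎

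### A-5 Leaving predictors out

Let $S\subset\{1,\dots,p\}$, and put
$$x=X_S/\sqrt n,\qquad b=\sqrt n\,\hat\beta_S,\qquad\nu_a=\sqrt n\,X(X^TX)^{-1}e_a .$$
Thus $f_a=f_{\nu_a}$. A tilde marks quantities computed from the reduced design $X_{[S]}$. The full and reduced residuals are related by $R(y)=\tilde R(y-xb)$. For any weights $D$, block inversion gives
$$M=\tilde M+\tilde Gx\,\alpha\,x^T\tilde G^T,\qquad M\nu_S=\tilde Gx\,\alpha,\qquad\alpha=(x^TD\tilde Gx)^{-1}.\tag{A.5}$$

Let $\sigma$ be the smallest eigenvalue of $x^T(I-H_{[S]})x$. Since $\theta^T\alpha^{-1}\theta=\min_v|D^{1/2}(x\theta-X_{[S]}v)|^2$, we have $\alpha^{-1}\succeq(\sigma/K)I$. The map $\theta\mapsto x^T\psi(\tilde R(y-x\theta))$ vanishes at $b$, and its Jacobian at each point has the form $-\alpha^{-1}$. Also $\tilde R$ is $K$-Lipschitz and $\tilde R(0)=0$. Consequently, for $0\le t\le1$,
$$|b|\le\frac K\sigma\,|x^T\psi(\tilde R(y))|,\qquad|\psi(\tilde R(y))|\le K^2|y|,\qquad|\tilde R(y-txb)-\tilde R(y)|\le K|xb| .\tag{A.6}$$

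**Proof of Corollary 3.2.** Take $S=\{j\}$. Then $\sigma\ge\lambda_-$ and $|x|^2\le\lambda_+$, so (A.6) gives
$$|D-D_{[j]}|\le\mathrm{polyLog}(n)\,\Delta_C|\epsilon|/\sqrt n .$$
Let $M'$ be formed from the full design and the weights $D_{[j]}$. By (A.5) and $|h_{j,i}|\le K$,
$$\|M'\nu_j\|_\infty\le K^2\Delta_C/(\lambda_-\sqrt n).$$
Now (A.4), assumption A5 and $\mathbb E|\epsilon|^4\le Cn^2$ give $\mathbb E\|M\nu_j\|_\infty^2\le\mathrm{polyLog}(n)/n$.

For a block $J$ we have $Z=\nu_J(\nu_J^T\nu_J)^{-1/2}$ and $\nu_J^T\nu_J\succeq\lambda_+^{-1}I$. Hence $\ell\le\lambda_+\sum_{j\in J}\|M\nu_j\|_\infty^2$, and part 2 of Theorem 3.1 applies. ∎

### A-6 Proof of Lemma 4.1

We build a test function from an optimal transport potential. Its Hessian is then truncated by a convex envelope, following the idea of Alvarez, Lasry and Lions (1997).

Let $\gamma=N(0,I_k)$. Fix $h\in C_c^\infty$ with values in $[0,1]$, and $0<\eta\le1/8$. Put $f=\eta h-\log\int e^{\eta h}d\gamma$. By (D4), there is a smooth convex $\varphi$ whose gradient transports $e^f\gamma$ to $\gamma$, and
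$$\log\det\nabla^2\varphi=f+\tfrac12(|\nabla\varphi|^2-|x|^2).\tag{A.7}$$

*Growth.* Let $e$ be the direction of $\nabla\varphi(x)$. Monotonicity of $\nabla\varphi$ gives $|\nabla\varphi|\ge\frac23|\nabla\varphi(x)|$ on the unit ball about $x+5e$. Therefore
$$\gamma\{z:|z|\ge\tfrac23|\nabla\varphi(x)|\}\ge c_k\,e^{-(|x|+6)^2/2},$$
and $\limsup_{|x|\to\infty}|\nabla\varphi(x)|/|x|\le3/2$. So $v=|x|^2-\varphi$ grows quadratically. Also $\nabla^2v\preceq2I$.

*The envelope.* Let $\bar v$ be the convex envelope of $v$. By this growth, every $x$ is a finite convex combination $\sum\theta_jx_j$, with $\theta_j>0$ and $\bar v(x)=\sum\theta_jv(x_j)$. A supporting plane of $\bar v$ at $x$, of slope $q$, touches $v$ at each $x_j$. Thus $\nabla v(x_j)=q$, and
$$\bar v(x+z)\le\sum_j\theta_jv(x_j+z)\le\bar v(x)+q\cdot z+|z|^2 .$$
Hence $\nabla\bar v$ is Lipschitz. At almost every $x$, $\bar v$ is twice differentiable and $0\preceq\nabla^2\bar v(x)\preceq\sum\theta_j\nabla^2v(x_j)$.

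Put $\Phi=|x|^2/2-\bar v$ and $A=\nabla^2\Phi$. Then $\sum\theta_j\nabla^2\varphi(x_j)\preceq I+A\preceq2I$ and $\nabla\varphi(x_j)=2x_j-q$. Use (A.7), the concavity of $\log\det$, and the convexity of $z\mapsto|2z-q|^2-|z|^2$. This gives
$$\log\det(I+A)\ge\sum_j\theta_jf(x_j)+\tfrac12(|2x-q|^2-|x|^2)\ge\sum_j\theta_jf(x_j)+x\cdot\nabla\Phi .$$
Since $\log(1+s)\le s-s^2/4$ on $(-1,1]$, we get $L\Phi\ge\sum\theta_jf(x_j)+|A|^2/4$.

If some $x_j\ne x$, then $\bar v$ is affine on $[x,x_j]$, so $A$ has eigenvalue one. In that case $|A|^2/8\ge\eta$, which bounds the oscillation of $f$. In all cases, therefore,
$$L\Phi\ge f+\tfrac18|\nabla^2\Phi|^2\quad\text{almost everywhere}.$$

*Conclusion.* Apply $Q_t$ on $\mathbb R^k$, with $t<1$. By (D1) and Jensen's inequality, the admissible test function $Q_t\Phi$ satisfies the same inequality with $Q_tf$ in place of $f$. Writing $\mathfrak s=\mathfrak s(F)$,
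$$\mathbb EQ_tf(F)\le\sup_{s\ge0}(\mathfrak s s-s^2/8)=2\mathfrak s^2 .$$
Let $t\uparrow1$. Hoeffding's lemma then gives $\mathbb Eh(F)-\int h\,d\gamma\le2\mathfrak s^2/\eta+\eta/8$. If $0<\mathfrak s\le1/5$, take $\eta=\mathfrak s/2$ and the supremum over $h$. If $\mathfrak s=0$, let $\eta\to0$. If $\mathfrak s>1/5$, the claim is trivial. ∎

## B Proof of Theorem 3.3

### B-1 Tree tensors

For a tensor $T$ of order at least two, let $\|T\|$ be the largest operator norm among the matrices obtained by splitting its indices into two nonempty groups. We use three facts.

- **(T1)** A diagonal tensor $\sum_ic_ie_i^{\otimes j}$ has norm $\max_i|c_i|$.
- **(T2)** If some index of $T$ takes $h$ values, then $|T|\le\sqrt h\,\|T\|$. Contracting one or more indices with unit vectors leaves a tensor of Euclidean norm at most $\|T\|$.
- **(T3)** Contracting one index of $T$ with one index of $T'$ gives a tensor of norm at most $\|T\|\|T'\|$.

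The first two are immediate. For (T3), split the remaining indices into inputs and outputs. After exchanging $T$ and $T'$ if necessary, $T$ has an input and $T'$ has an output. The resulting operator is a flattening of $T$ followed by a flattening of $T'$, each tensored with an identity.

A *tree* is a tensor obtained by contracting a bounded number of factors along the edges of a tree graph. Each factor is either a matrix $M$ or a diagonal tensor of order at least two. The $i$-th entry of a diagonal factor is a product, possibly empty, of terms $\psi^{(l)}(R_i)$ and $u_i^{(l)}(w_i)$ with $l\ge1$. Different factors may be evaluated at different points $w$. By (T1) and (T3), every tree has norm at most $C$.

By Section A-1, the derivative of a tree is a signed sum of boundedly many trees, each with one more index. Also $\nabla Q_t=tQ_t\nabla$. Hence $\nabla^j\tau^{(m)}$ is an average of bounded linear combinations of trees, with $m$ indices contracted with vectors $Mz_a$. Each evaluation point in these averages is a standard Gaussian vector independent of $X$.

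In particular, under A7, $\|\nabla^j\tau^{(m)}\|\le C$ for $m+j\le6$, where $\tau^{(2)}=\tau$. At most five derivatives of $\psi$ and $u_i$ occur here. Under A1 and A2 alone, the norm bound still holds for $\mathcal DF$, $\nabla\mathcal DF$, $\tau$, $\nabla\tau$ and $\tau^{(3)}$. In that case $\tau^{(3)}$ has a bounded gradient by (D1).

### B-2 Proof of Lemma 4.3

**Step 1: a cutoff.** For a unit vector $\theta\in\mathbb R^k$, put $F_\theta=\theta^TF$. By (A.1) and (A.2),
$$\sum_a|\nabla^2F_\theta(w)\nabla F_a(w')|^2\le C\ell_*(w,w'),\qquad\sum_a|\nabla^2F_a(w)\nabla F_\theta(w')|^2\le C\ell_*(w',w).$$
By (A.3), both $\sum_i(\partial_i\tau)(\partial_i\tau)^T$ and $\sum_i(\partial_i\tau)^T(\partial_i\tau)$ therefore have operator norm at most
$$C\int_0^1\mathbb E'[\ell_*(W,W_t)+\ell_*(W_t,W)]\,dt .$$
Put $\zeta=\mathrm{tr}\,(E^TE)^{40}$. The pair $(W,W_t)$ is exchangeable, so (D2) and (D3) give $\mathbb E\zeta\le Ck\Lambda$.

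Let $\chi\in[0,1]$ be a smooth function of $\zeta$, equal to one for $\zeta\le4^{-80}$ and to zero for $\zeta\ge3^{-80}$. On its support, $\|E\|\le1/3$. The derivatives of $(E^TE)^{40}$ of order at most $m-2$ have bounded norm by (T3). Taking the trace contracts them with $I_k$, whose Euclidean norm is $\sqrt k$. With $\mathcal B=\{\zeta>4^{-80}\}$, we obtain
$$\mathbb P(\mathcal B)\le Ck\Lambda,\qquad|\nabla^j\chi|\le Ck^{j/2}1_{\mathcal B}\quad(1\le j\le m-2).\tag{B.1}$$

**Step 2: integration by parts.** On $\{\|E\|<1/2\}$, put $\Xi=(\mathcal DF)\,\tau^{-T}$. Then $(\nabla F)^T\Xi=I_k$, and $\|\nabla^j\Xi\|\le C$ for $0\le j\le m-2$ by (T3).

Let $T$ be $\mathbb R^k$-valued and supported in the support of $\chi$. For smooth $\eta$, and with $\boldsymbol\delta$ the Gaussian divergence,
$$\mathbb E[T\cdot\nabla\eta(F)]=\mathbb E\langle\Xi T,\nabla(\eta\circ F)\rangle=\mathbb E[\eta(F)\,\boldsymbol\delta(\Xi T)].$$
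The function $\boldsymbol\delta(\Xi T)$ is again supported there. By (D1), $\|\boldsymbol\delta(\Xi T)\|_{j-1,2}\le C\|T\|_{j,2}$ for $1\le j\le m-2$.

Apply this $j$ times, entry by entry. For a tensor $T$ of order $2+j$ with the same support, we get
$$|\mathbb E\langle T,\nabla^{2+j}\phi(F)\rangle|\le C\|T\|_{j,2}\,(\mathbb E|\nabla^2\phi(F)|^2)^{1/2}.\tag{B.2}$$

**Step 3: expansion.** The covariance identity, applied to $E$ and $\chi\nabla^2\phi(F)$, gives
$$\mathbb E\langle E,\nabla^2\phi(F)\rangle=\mathbb E\langle T_2,\nabla^2\phi(F)\rangle+\mathbb E\langle\chi\tau^{(3)},\nabla^3\phi(F)\rangle,$$
where $T_2=(1-\chi)E+\langle\mathcal DE,\nabla\chi\rangle$. Here $|T_2|\le C\sqrt k\,1_{\mathcal B}$. By (T2) and (B.1),
$$\|\chi\tau^{(m)}\|_{m-2,2}\le C\|\tau^{(m)}\|_{m-2,2}+Ck^{3/2}\,\mathbb P(\mathcal B)^{1/2}.$$
With (3) and (B.2), this proves the case $m=3$.

Under A6, $F$ is symmetric. Since $\mathbb E\tau^{(3)}[\theta,\theta,\theta]=\frac12\mathbb EF_\theta^3=0$, the symmetric part of $\mathbb E\tau^{(3)}$ vanishes. As $\nabla^3\phi$ is symmetric, we may center $\tau^{(3)}$ and use the covariance identity again:
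$$\mathbb E\langle\chi\tau^{(3)},\nabla^3\phi(F)\rangle=\mathbb E\langle T_3,\nabla^3\phi(F)\rangle+\mathbb E\langle\chi\tau^{(4)},\nabla^4\phi(F)\rangle .$$
Here $T_3=\langle\mathcal D\tau^{(3)},\nabla\chi\rangle$ satisfies $|T_3|+|\nabla T_3|\le Ck1_{\mathcal B}$. Applying (B.2) to both terms proves the case $m=4$. ∎

### B-3 Proof of Lemma 4.4

Let $S$ be the set of the at most four indices in question. Use the notation of Section A-5, with $x_a=X_a/\sqrt n$. On $\mathcal G$ we have $\|x\|,\|\alpha\|\le C$. Since $x$ is independent of the reduced regression, (A.6) gives $b\prec1$ at each Gaussian evaluation point.

A *reduced tree at time $t$* is a tree for the design $X_{[S]}$ in which the residuals belonging to a point $w$ are $\tilde R(u(w)-txb(w))$. At $t=1$ these are the full residuals. At $t=0$ the tree is independent of $x$.

A *form of degree $j$* is a reduced tree with $j$ of its indices contracted with columns $x_{c_1},\dots,x_{c_j}$. We call these columns its *leaves* and $c_1,\dots,c_j$ its *labels*. Any other indices remain free. On $\mathcal G$, every form of positive degree has Euclidean norm at most $C$, by (T2).

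**Step 1: delocalization.** Let $A_t$ be a product of matrix factors of a reduced tree at time $t$. We claim that, uniformly in $t\in[0,1]$,
$$\|A_tx_a\|_q\prec n^{1/q-1/2}\qquad(2\le q<\infty).\tag{B.3}$$
At $t=0$ this holds because the coordinates are conditionally sub-gaussian with scale $C/\sqrt n$.

Between times $0$ and $t$, a diagonal factor changes by a diagonal matrix whose Euclidean norm is $\prec1$, by (A.6). Also $\tilde M_t-\tilde M_0=\tilde M_t(D_0-D_t)\tilde M_0$. Telescoping writes $(A_t-A_0)x_a$ as a bounded sum of vectors $A'\Delta A_0'x_a$. Here $\|A'\|\le C$, $\Delta$ is diagonal with $|\Delta|\prec1$, and $A_0'$ is a product of factors at time zero. Each such vector has Euclidean norm at most $C|\Delta|\,\|A_0'x_a\|_q$. This proves (B.3).

Combining (B.3) with (A.5) for $S=\{a\}$ gives
$$\|M(w')\nu_a\|_q+\|G(w)U(w)U(w')D(w')M(w')\nu_a\|_q\prec n^{1/q-1/2}.\tag{B.4}$$
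This bound uses only A1 and A2.

**Step 2: the size of a form.** We claim that forms at time $1$ obey the following bounds, in the sense of $\prec$.

| Degree | Ordinary bound | Exceptional case | Bound in that case |
|---|---|---|---|
| $2$ | $n^{-1/2}$ | equal labels | $1$ |
| $3$ | $n^{-1}$ | equal labels, and (b) fails | $n^{-1/2}$ |
| $4$ | $n^{-3/2}$ | two equal pairs of labels | $n^{-1}$ |
| $\ge5$ | $n^{-3/2}$ | none | |

First consider time $0$. Condition on the tree $T$ and expand the product of the leaves by (D6). In each term, some number $s$ of disjoint blocks of leaves is replaced by cumulants. A block contributes only if it has at least two leaves, all with the same label. Before the normalization $n^{-j/2}$, it contracts $T$ with a diagonal tensor of Euclidean norm at most $C\sqrt n$.

If $s=0$, then $|T|\le C\sqrt n$. If $s\ge1$, the definition of $\|T\|$ bounds the contracted tensor by $Cn^{s/2}$. The one exception is a single block that exhausts all indices of $T$, where the bound is $Cn$. Multiplying by $n^{-j/2}$, and using $s\le\lfloor j/2\rfloor$ and the moment bound in (D6), gives the table at time $0$.

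Next consider a form of degree at least seven, at any time. Each leaf is joined by a path of matrices to a diagonal factor of order at least three, where it arrives as a vector $A_tx_a$. We may absorb this vector into the diagonal entries, as long as the factor keeps order at least two. This multiplies the bound on its norm by $\|A_tx_a\|_\infty$.

At least half of the leaves arriving at each such factor can be absorbed, so at least four can be absorbed in all. Absorb exactly four. By (T1)–(T3) and (B.3) with $q=8$, the form is $\prec n^{-3/2}$.

Finally, take a form of degree $2\le j<7$ and expand it in $t$, with integral remainder of order $7-j$. Each derivative adds one leaf and one factor that is a coordinate of some $b(w)$. The remainder has degree seven. The other terms are forms at time $0$, multiplied by factors $\prec1$. Every bound in the table for a degree above $j$ is at most the ordinary bound for degree $j$. Hence the table holds at time $1$. Assumption A7 supplies all the derivatives used.

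The entries of $\alpha^{-1}$ are sums of forms of degree two. Comparing $\alpha$ with the inverse of the diagonal part of $\alpha^{-1}$ shows that its entries also obey the first row of the table.

**Step 3: counting.** By Section B-1 and Minkowski's inequality, it suffices to bound one full tree contracted with $M\nu_{a_1},\dots,M\nu_{a_m}$. Substitute (A.5) for each matrix $M$ and each vector $M\nu_a$. The result is a bounded sum of tensor products of forms and entries of matrices $\alpha$.

In each product, the pieces are joined through their labels in the pattern of a tree, whose $m$ outer ends carry $a_1,\dots,a_m$. Every piece is $\prec1$. Consider the smallest subtree connecting the outer ends. A piece through which it passes without branching is $\prec n^{-1/2}$ if the label changes there.

For $m=3$ there is one branching piece, of degree at least three. It is $\prec n^{-1/2}$, and it is $\prec n^{-1}$ unless it is exceptional of degree three. So the product is $\prec n^{-1}$ unless (b) fails and all labels on the subtree agree. This proves part 1.

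For $m=4$ there are two possibilities.

- There are two branching pieces, each of degree at least three. The product is $\prec n^{-1}$, and it is $\prec n^{-3/2}$ unless all labels on the subtree agree.
- There is one branching piece, of degree at least four. The product is $\prec n^{-1}$. It is $\prec n^{-3/2}$ unless this piece has two equal pairs of labels and they reach the outer ends unchanged.

This proves part 2. ∎

### B-4 Proof of (1) and (2)

We may assume that $n$ is large. We may also assume that $k=|J|\le n^{3/4}$, since otherwise $\varrho_{n,k}\ge1$.

For a unit vector $\theta$, the vector $X_J\theta$ has independent sub-gaussian entries and is independent of $H_{[J]}$. Also $I-H_{[J]}$ has rank at least $n/K$. By (D7), outside probability $Ce^{-cn}$,
$$|X_J\theta|^2\le Cn\quad\text{and}\quad|(I-H_{[J]})X_J\theta|^2\ge cn .$$
A union bound over all $J$ and over nets of the unit spheres involves at most $\exp(Cn^{3/4}\log n)$ events. So the probability that $X$ has full rank but $\mathcal G$ fails is at most $Ce^{-cn}$.

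On $\mathcal G$, the eigenvalues of $\nu_J^T\nu_J=n\{X_J^T(I-H_{[J]})X_J\}^{-1}$ lie in $[c,C]$. By Theorem 3.1, so do those of $\mathrm{Cov}(f_J)$. The kernels are multilinear, and hence
$$\|\tau^{(m)}\|_{m-2,2}^2\le C\sum_{\mathbf a\in J^m}\|\bar\tau^{(m)}_{\mathbf a}\|_{m-2,2}^2 .\tag{B.5}$$

Use (B.4) with $q$ large, and take the maximum over $a\in J_n$ by means of high moments. This gives $\max_J\ell_*\prec n^{3/4}n^{-7/8}=n^{-1/8}$. Therefore
$$\max_J|J|^2\sqrt\Lambda\prec n^{3/2}n^{-5/2}=n^{-1}.\tag{B.6}$$

Apply Lemma 4.3 with $m=3$ in cases (a) and (b), and with $m=4$ in case (c). There are $k$ constant triples and at most $3k^2$ paired quadruples. By Lemma 4.4,
$$\mathfrak s(F)\prec\varrho_{n,k}.\tag{B.7}$$
Lemma 4.1 now gives (1).

The entries in (B.5) do not depend on $J$, and there are at most $n^4$ of them. Markov's inequality with high moments and a union bound, together with (B.6), give (2). ∎

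### B-5 I.i.d. entries without A7

Here exchangeability replaces the Taylor expansion. Add to $\mathcal G$ the condition $\lambda_-\ge c$, which fails with exponentially small probability by (D7). The event remains invariant under permutations of the columns. The bounds (B.4)–(B.6) and Lemma 4.3 remain available for $m=3$.

By the gradient bound in (D1),
$$\|\bar\tau^{(3)}_{abc}\|_{1,2}^2\le C\int_0^1\mathbb E\Big[\langle\nabla\bar\tau_{ab}(W_t),\nabla f_c(W)\rangle^2+|\nabla^2f_c(W)\nabla\bar\tau_{ab}(W_t)|^2\Big]\frac{dt}{\sqrt{1-t^2}} .$$
By (A.1) and (A.3), the integrand is bounded by averages of terms
$$\mathrm I_{abc}=\Big(\sum_i\xi_i\,v_{ai}v'_{bi}v''_{ci}\Big)^2,\qquad\mathrm{II}_{abc}=|v''_c\circ A(v_a\circ v'_b)|^2 .$$
Here $\|\xi\|_\infty,\|A\|\le C$, and neither depends on $a,b,c$. Up to a bounded diagonal factor, each of $v_a,v_a',v_a''$ is one of the two vectors in (B.4). On $\mathcal G$, each family forms an $n\times p$ matrix of norm at most $C$. Hence
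$$\sum_{c=1}^p(\mathrm I_{abc}+\mathrm{II}_{abc})\le C|v_a\circ v_b'|^2\le C\|v_a\|_4^2\|v_b'\|_4^2\prec n^{-1}.$$

The columns are exchangeable and $p\ge n/K$. So for $c\notin\{a,b\}$, both terms have expectation $O(n^{-2})$ on $\mathcal G$. For $\mathrm I$, the same argument applies whenever any one index differs from the other two.

There remain $k$ terms $\mathrm I_{aaa}\prec n^{-1}$, and at most $2k^2$ terms
$$\mathrm{II}_{abc}\le C\|v_a\|_4^2\|v_b'\|_4^2\|v_c''\|_4^2\prec n^{-3/2}.$$
Since $2k^2n^{-3/2}\le k^3/n^2+k/n$, the expectation of (B.5) on $\mathcal G$ is at most $C(k^3/n^2+k/n)$. Lemmas 4.1 and 4.3 finish the proof. ∎

## C Proof of Other Results

### C-1 Proof of Theorem 5.1

**Lemma C.1.** *In the setting of Section 5, let $m=3$, or let $m=4$ with $\mu_3=0$. If $\omega=\omega_m>0$, then*
$$d_J\ge1-\frac C{\omega^2}\qquad\text{and}\qquad d_J\ge\frac{c\,\omega^2}{(1+\omega)\,\mathfrak s(F)} .$$

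*Proof.* Let $H$ be the Hermite polynomial of degree $m$ whose coefficient tensor is the $m$-th cumulant tensor of $F$ divided by $\omega$. Put $F_t=tF+\sqrt{1-t^2}\,N$, with $N$ an independent standard normal vector. Then
$$\mathbb EH(F_t)=t^m\omega,\qquad\mathbb E\nabla^jH(F_t)=0\quad(1\le j<m),\qquad|\nabla^mH|=m!\,.$$
Each $F_t$ is a $C$-Lipschitz function of a standard Gaussian vector. Applying (D2) successively to $\nabla^{m-1}H,\dots,H$ shows that $\nabla H(F_t)$ and $H(F_t)-t^m\omega$ have $L^4$ norms at most $C$. Chebyshev's inequality for the event $\{H>\omega/2\}$, at $t=0$ and $t=1$, gives the first bound.

For $s>0$, put $h=H-s\tanh(H/s)$, so that $|\nabla h|\le|H||\nabla H|/s$. By (D1) and the definition of $\mathfrak s(F)$,
$$|\mathbb Eh(F)-\mathbb Eh(N)|\le\mathfrak s(F)\int_0^1\frac{t\,(\mathbb E|\nabla h(F_t)|^2)^{1/2}}{\sqrt{1-t^2}}\,dt\le\frac{C(1+\omega)\mathfrak s(F)}s .$$
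Since $|H-h|\le s$, we obtain $\omega\le2s\,d_J+C(1+\omega)\mathfrak s(F)/s$. Optimize over $s$. ∎

The upper bounds in Theorem 5.1 follow from Theorems 3.1 and 3.3. For the lower bounds, let $\varrho$ be the stated rate before truncation at one. It suffices to prove that $\omega\ge c\varrho$ with probability at least $c$.

Indeed, by Lemma 4.2, or by (B.7) and Markov's inequality, we can require $\mathfrak s(F)\le C\varrho$ as well, at the cost of halving this probability. Lemma C.1 then gives $d_J\ge c\min(1,\varrho)$. For $k>n^{3/4}$, use the fact that $d_J$ increases with $J$. The last assertion of the theorem follows if $\omega\to\infty$ in probability.

**Part 1.** Here $\ell=k/n$. The first $k$ columns span the indicators of $k$ groups of size $n/k$, so (4) gives $\omega^2=\mu_3^2k^2/n$.

It remains to check the design assumptions. We have $\lambda_\pm=1$, and the ratio in A4 equals $n/(n-p+1)$. For $i\ge1$, the ratios defining $\Delta_C$ equal $(1-(p-1)/n)^{-1/2}$.

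For $i=0$ the ratio is $|X_j^T\epsilon|/|(I-H_{[j]})\epsilon|$, which never exceeds $\sqrt n$. By (D7), its denominator is at least $c\sqrt n$ outside an event of exponentially small probability. Its numerator is sub-gaussian with scale $C\sqrt n$. Hence A5 holds.

**Part 2.** Multiply the rows of $X$ by independent random signs $s_i$, which preserves its law. Then $\omega^2/\mu_3^2=\sum_{i,l}s_is_lP_{il}^3$. Given $P$, its mean is $a=\sum_iP_{ii}^3\ge k^3/n^2$. Its variance is
$$2\sum_{i\ne l}P_{il}^6\le2\min(a,a^2),$$
because $\sum_lP_{il}^2=P_{ii}$ and $P_{il}^2\le P_{ii}P_{ll}$. The Paley–Zygmund inequality gives $\omega^2\ge\mu_3^2a/2$ with probability at least $1/12$. Chebyshev's inequality gives $\omega\to\infty$ in probability when $k^3/n^2\to\infty$.

**Part 3.** We may assume $\mathbb EX_{11}^3>0$. Put $\Pi=I-H_{[j]}$ and $Y_j=n^{-1}\sum_i(\Pi X_j)_i^3$. Since $\sum_{l\ne i}\Pi_{il}^2=\Pi_{ii}(1-\Pi_{ii})\le1/4$,
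$$\frac1n\sum_{i,l}\Pi_{il}^3\ge\Big(\frac23\Big)^3-\frac18>\frac16 .$$
Thus $\mathbb EY_j\ge c$, while $\mathbb EY_j^2\le C$. By Paley–Zygmund, $\bar Y=k^{-1}\sum_{j\in J}Y_j$ exceeds $c$ with probability at least $c$.

Now $\nu_j=\sqrt n\,\Pi X_j/|\Pi X_j|^2$. On $\mathcal G$, the third cumulant of $f_j=\nu_j^T\epsilon$ therefore has modulus at least $c|Y_j|/\sqrt n$. Since $\|\mathrm{Cov}(f_J)\|\le C$,
$$\omega^2\ge\frac cn\sum_{j\in J}Y_j^2\ge\frac{ck}{n}\,\bar Y^2 .$$

**Part 4.** Since $\sum_iP_{ii}=\sum_{i,l}P_{il}^2=k$, Jensen's inequality gives $\sum_{i,l}P_{il}^4\ge\max(k^4/n^3,k^2/n^2)$. Apply (4). ∎

### C-2 Proof of Proposition 3.4

Take $\psi(x)=x+\frac12\sin x$. The design has one row $(0,\sqrt m)$, $m$ rows $(1,1)$ and $m$ rows $(1,-1)$. The first error $\epsilon_0$ is uniform on $[-T,T]$. The errors in the two groups are $N(0,1)$ and $N(0,4)$. The columns are orthogonal, so the unweighted leverage of the first coordinate is $1/(2m)$.

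The values $d_\pm$ of $\mathbb E\psi'(\epsilon_i)$ in the two groups are different. By Taylor expansion and the convexity lemma (Pollard, 1991), $\sqrt m\,\hat\beta$ converges in law to the minimizer $(b_1,b_2)$ of
$$\rho(\epsilon_0-b_2)+\sum_\pm\Big\{\frac{d_\pm}2(b_1\pm b_2)^2-N_\pm(b_1\pm b_2)\Big\},$$
where $N_\pm$ are centered normal variables independent of $\epsilon_0$.

Implicit differentiation shows that $b_1$ is $C$-Lipschitz in $(\epsilon_0,N_+,N_-)$. Because $d_+\ne d_-$, it also shows that $|\partial b_1/\partial\epsilon_0|\ge c$. These constants do not depend on $T$. Hence
$$\mathrm{Var}(b_1)\ge cT^2,\qquad\mathbb P(|b_1|>CT+t)\le Ce^{-ct^2}\quad(t>0).$$
For $T$ large and fixed, no normal law has both properties. So $d_{\{1\}}$ does not tend to zero.

Appending a block of new observations with their own parameters leaves $\hat\beta_1$ unchanged. The example can therefore be given any limit $p/n\to\kappa\in(0,1)$. ∎

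## D Miscellaneous

**(D1) Gaussian calculus** (Nualart, 2006; Chatterjee, 2009). For functions in the Gaussian Sobolev spaces, $\mathrm{Var}\,Y\le\mathbb E|\nabla Y|^2$ and $\mathrm{Cov}(Y,Y')=\mathbb E\langle\mathcal DY,\nabla Y'\rangle$. Also
$$\nabla Q_t=tQ_t\nabla,\qquad LQ_t=Q_tL=-t\,\partial_tQ_t,\qquad|\nabla Q_tY|^2\le\frac{t^2}{1-t^2}\,Q_t|Y|^2 .$$
The adjoint of $\nabla$ is $\boldsymbol\delta(V)=W\cdot V-\mathrm{div}\,V$. It satisfies $\|\boldsymbol\delta(V)\|_{j-1,2}\le C_j\|V\|_{j,2}$, with $C_j$ independent of the dimension.

**(D2)** (Pisier, 1986). For vector-valued $Y$ and convex $\Psi$,
$$\mathbb E\Psi(Y-\mathbb EY)\le\mathbb E\Psi\Big(\frac\pi2\sum_iW_i'\,\partial_iY(W)\Big).$$
In particular, $\mathbb E|Y-\mathbb EY|^r\le C_r\mathbb E|\nabla Y|^r$ for $r\ge1$.

**(D3)** (Lust-Piquard, 1986). For matrices $A_i$ and an integer $q\ge1$, the matrix $A=\sum_iW_iA_i$ satisfies
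$$\mathbb E\,\mathrm{tr}(A^TA)^q\le C_q\Big\{\mathrm{tr}\Big(\sum_iA_iA_i^T\Big)^q+\mathrm{tr}\Big(\sum_iA_i^TA_i\Big)^q\Big\}.$$

**(D4)** (Caffarelli, 1992; Cordero-Erausquin and Figalli, 2019). The monotone transport between two smooth positive probability densities on $\mathbb R^k$ is the gradient of a smooth convex function, and it satisfies the change-of-variables equation everywhere.

**(D5)** (Talagrand, 1996). For a closed set $\mathcal A$, $\ \mathbb E\,\mathrm{dist}(W,\mathcal A)^2\le2\log\{1/\mathbb P(W\in\mathcal A)\}$.

**(D6) Wick products** (Avram and Taqqu, 1987). Let the $\xi_e$ be independent, centered and $K$-sub-gaussian. Then
$$\prod_{s=1}^j\xi_{e_s}=\sum_{V\subset\{1,\dots,j\}}\ \sum_{\pi}\ \prod_{A\in\pi}\mathrm{cum}(\xi_{e_s}:s\in A)\ :\!\prod_{s\in V}\xi_{e_s}\!:\ ,$$
where $\pi$ runs over the partitions of the complement of $V$. The Wick product factors over distinct variables into centered Appell polynomials. For Hilbert-valued coefficients $T$,
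$$\Big\|\sum_{e_1,\dots,e_j}T_{e_1\dots e_j}:\!\xi_{e_1}\cdots\xi_{e_j}\!:\Big\|_{L^r}\le C_{r,j}|T| .$$
This bound follows by grouping the terms according to which indices coincide, decoupling each group (de la Peña and Giné, 1999, Theorem 3.1.1), and applying the Marcinkiewicz–Zygmund inequality in each index.

**(D7)** (Rudelson and Vershynin, 2009, 2013). If $\xi\in\mathbb R^n$ has independent centered $K$-sub-gaussian entries and $\Pi$ is an orthogonal projection, then for $0<t\le1$,
$$\mathbb P\big(\big||\Pi\xi|^2-\mathbb E|\Pi\xi|^2\big|>tn\big)\le2e^{-ct^2n}.$$
If $X$ has i.i.d. centered $K$-sub-gaussian entries of variance at least $1/K$, and $p\le(1-1/K)n$, then $\lambda_-\ge c$ with probability at least $1-Ce^{-cn}$.
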